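\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\Cx{\mathbb{C}}
\newcommand\sA{\mathscr{A}}
\newcommand\sC{\mathscr{C}}
\newcommand\sO{\mathscr{O}}
\newcommand\sP{\mathscr{P}}
\newcommand\pd{\partial}
\newcommand\eps{\varepsilon}
\newcommand\pr{\mathrm{pr}}
\newcommand\vol{\mathrm{vol}}
\newcommand\dist{\mathrm{dist}}
\newcommand\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\begin{abstract}
We show that nuclearity, and hence the Montel property, does not force analytic structure in the spectrum of a uniform Fr\'echet algebra. For each $d \ge 2$ there is such an algebra, isomorphic as a Fr\'echet space to the space of entire functions on $\Cx^d$, whose spectrum is connected and locally compact but contains no analytic disc. There is also a closed connected subset of $\Cx^2$, surjecting onto $\Cx$ and containing no analytic disc, on every open subset of which Montel's theorem holds. We then determine exactly how much compactness is needed, characterising reduced Stein algebras of pure dimension $n$ by a maximum principle and the decay of widths. For curves, the maximum principle is automatic.
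\end{abstract}

\title{Nuclearity and analytic structure in uniform Fr\'echet algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In this paper, we settle the question of whether Montel's theorem forces a function algebra to have analytic structure. The holomorphic functions on a reduced Stein space form a uniform Fr\'echet algebra with locally compact spectrum, and the underlying Fr\'echet space is nuclear, hence Schwartz and Montel. Conversely, the Schwartz property implies the maximum principle away from isolated points, and Meyers \cite{meyers} showed that a Montel algebra containing the polynomials and having a plane domain as its spectrum consists of holomorphic functions. Extracting analytic structure from the Schwartz property or nuclearity is the theme of Kramm's work \cite{krammJFA,krammSurvey}, which leads to a characterisation of Stein algebras under further hypotheses (see \cite[Theorem 11.1.4]{goldmann}). This leaves the question of whether nuclearity alone produces even one analytic disc, to which we know of no earlier answer.

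The question should be distinguished from the corresponding one for Banach algebras. Polynomial hulls without analytic discs were constructed by Stolzenberg \cite{stolzenberg} and Wermer \cite{wermer}, with unbounded versions in \cite{HST}. Closest to our examples are those of Izzo \cite{izzo} and Izzo--Papathanasiou \cite{IP}, in which such hulls have non-trivial Gleason parts. The Montel property demands much more, namely that bounded families of functions be equicontinuous at every point.

Our first results give a negative answer. Theorem \ref{isothm} constructs, for each $d\ge 2$, a uniform Fr\'echet algebra linearly isomorphic to $\sO(\Cx^d)$ whose spectrum is connected, locally compact and free of analytic discs. Theorem \ref{wermerthm} shows that it does not help to assume that the algebra has two generators and that it remains nuclear on every open subset of its spectrum.

We then locate the point at which the answer changes. On a Stein space of dimension $n$, it takes $O(t^n)$ linear conditions to make a bounded holomorphic function smaller than $e^{-t}$ on a given compact set. Theorem \ref{charthm} shows that this estimate, together with the $n$-dimensional maximum principle, characterises reduced Stein algebras of pure dimension $n$ among uniform Fr\'echet algebras with locally compact spectrum. Our examples show that $t^n$ cannot be replaced by $t^n\omega(t)$ for any function $\omega$ tending to infinity. When $n=1$, the maximum principle can be omitted (Corollary \ref{curvecor}), so Stein curves can be recognised from the underlying Fr\'echet space. This contrasts with Kramm's solution \cite{krammRiemann} of Kakutani's problem of characterising algebras of functions on Riemann surfaces, which requires every closed maximal ideal to be principal.

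The examples are towers of square roots, as used by Cole \cite{cole} and Wermer \cite{wermer}, in which dense branching destroys all analytic discs. We combine this with the mechanism of Myrberg's classical example \cite{myrberg}: a bounded odd function on a double cover is small if its square has many zeros. For the characterisation, the main outside ingredient is the theorem of Basener and Sibony \cite{basener,sibony}, extending Bishop's \cite{bishop}, which produces analytic structure from a proper map with finite fibres. The work lies in obtaining such maps from the linear topology, which we do in Lemmas \ref{properlemma} and \ref{fibrelemma} by counting dimensions.

\tableofcontents

\section{Growth of uniform Fr\'echet algebras}

\subsection{Spectra and maximum principles}

All algebras are commutative, unital and complex. A \emph{uniform Fr\'echet algebra} $A$ is a Fr\'echet algebra whose topology is given by submultiplicative seminorms with $p(f^2)=p(f)^2$. Its \emph{spectrum} $X$ is the set of continuous characters with the Gelfand topology, and we regard elements of $A$ as functions on $X$. An \emph{analytic disc} in $X$ is a non-constant map $\varphi$ from the unit disc to $X$ with $f \circ \varphi$ holomorphic for all $f \in A$.

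We use the following standard facts from \cite{goldmann}. The space $X$ is hemicompact, and the topology of $A$ is given by the supremum seminorms $\|\cdot\|_K$ for compact $K \subset X$. The hull $\hat K=\{x : |f(x)| \le \|f\|_K \text{ for all } f \in A\}$ is compact, and is the spectrum of the closure $A_K$ of $A$ in $C(K)$. We say that $K$ is \emph{$A$-convex} if $K=\hat K$. We write $\pd K$ for the boundary of $K$ in $X$, and set $\|f\|_{\emptyset}=0$.

A \emph{reduced Stein algebra} is a Fr\'echet algebra isomorphic to $\sO(S)$ for a reduced Stein space $S$. It is uniform, with spectrum $S$.

\begin{definition}\label{maxdef}
Say that $A$ satisfies the \emph{$n$-dimensional maximum principle} if, for all compact $K \subset X$ and all $f_1, \ldots, f_{n-1},g \in A$, the set $Z=\{f_1=\cdots=f_{n-1}=0\}$ satisfies
\begin{equation}\label{maxeqn}
 \|g\|_{Z \cap K}=\|g\|_{Z \cap \pd K}.
\end{equation}
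\end{definition}

For $n=1$ we have $Z=X$, and this is the usual maximum principle. For larger $n$, it is modelled on the higher Shilov boundaries of \cite{basener,sibony}.

\begin{lemma}\label{closurelemma}
Fix $K$. If \eqref{maxeqn} holds for all $f_i,g$ in a unital subalgebra of $C(K)$, then it holds for all $f_i,g$ in its closure.
\end{lemma}
\begin{proof}
Take $y \in Z \cap K$ with $g(y) \ne 0$, and uniform approximations $f_i^{(k)} \to f_i$, $g^{(k)} \to g$ from the subalgebra. Subtracting constants, we may assume that $f^{(k)}_i(y)=0$. For large $k$ there is then $y_k \in \pd K$ with $f_i^{(k)}(y_k)=0$ for all $i$ and $|g^{(k)}(y_k)| \ge |g^{(k)}(y)|$. Any cluster point $y'$ of the $y_k$ lies in $Z \cap \pd K$ and has $|g(y')| \ge |g(y)|$.
\end{proof}

\subsection{Growth of Fr\'echet spaces}

The following measures the decay of Gelfand widths. It is a variant of the invariants introduced by Kolmogorov to distinguish between spaces of holomorphic functions of different numbers of variables (see \cite{KT}).

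\begin{definition}\label{growthdef}
Given seminorms $p \le q$ on a vector space $V$, let $c_{p,q}(t) \in \N\cup\{\infty\}$ be the least codimension of a linear subspace of $V$ on which $p \le e^{-t}q$. Say that a locally convex space has \emph{growth $O(\phi(t))$} if for every continuous seminorm $p$ there is a continuous seminorm $q\ge p$ with $c_{p,q}(t)=O(\phi(t))$ as $t \to \infty$.
\end{definition}

For supremum seminorms on compact sets $K \subset L$, we write $c_{K,L}(t)$. This is non-decreasing in $t$ and non-increasing in $L$.

\begin{remarks}\label{growthrmks}
Growth depends only on the topological vector space. A growth bound passes to subspaces by taking intersections, and to completions by taking closures.

A Fr\'echet space of growth $O(t^k)$ for some $k$ is nuclear, hence Schwartz and Montel. Indeed, the Gelfand numbers of the linking map between the Banach spaces associated to $q$ and $p$ then decay faster than any power. The $j$th approximation number of an operator is at most $2\sqrt j$ times its $j$th Gelfand number, and an operator with summable approximation numbers is nuclear \cite{pietsch}.
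\end{remarks}

\begin{lemma}\label{seplemma}
If $c_{K,L}(t)<\infty$ for all $t$, then $A$ is separable for $\|\cdot\|_K$.
\end{lemma}
\begin{proof}
Take $t>0$ and a subspace $H$ of finite codimension on which $\|\cdot\|_K \le e^{-t}\|\cdot\|_L$. The image of $B=\{f : \|f\|_L \le 1\}$ in the finite-dimensional space $A/H$ is totally bounded for the quotient seminorm. There is thus a finite set $B_0 \subset B$ such that each $f \in B$ can be written as $f_0+h+r$, with $f_0 \in B_0$, $h \in H$ and $\|r\|_L \le e^{-t}$. Then $\|h\|_L \le 3$, so $\|f-f_0\|_K \le 4e^{-t}$. Hence $B$ is totally bounded for $\|\cdot\|_K$.
\end{proof}

The next lemma is the known maximum principle for Schwartz algebras (cf.\ \cite{goldmann}); we include the argument.

\begin{lemma}\label{maxlemma}
Assume that $X$ has no isolated points, and that for each compact $K$ there is a compact $L \supset K$ with $c_{K,L}(1)<\infty$. Then $A$ satisfies the $1$-dimensional maximum principle.
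\end{lemma}
\begin{proof}
Suppose that $\|g\|_K>\|g\|_{\pd K}$. We may take $L$ to be $A$-convex; let $\Gamma$ be the Shilov boundary of $A_L$, and $V$ the interior of $K$ in $X$. Rossi's local maximum modulus principle \cite{rossi} gives $\|g\|_V \le \|g\|_{\pd V \cup (\Gamma \cap V)}$, so $\Gamma \cap V \neq \emptyset$.

If some $y \in \Gamma \cap V$ were isolated in $\Gamma$, there would be $f \in A_L$ with $f(y)=1$ and $|f|\le 1/2$ on $\Gamma \setminus \{y\}$. Its powers would converge to an idempotent $e$ with $eh=h(y)e$ for all $h \in A_L$. Then $\{y\}=\{e=1\}$ would be open in $L$, and hence in $X$. Thus $\Gamma \cap V$ is infinite.

For any $m$, we may therefore choose disjoint open sets $V_1, \ldots, V_m \subset V$ meeting $\Gamma$, and $f_i \in A$ with $\|f_i\|_L=1$ and $|f_i|<1/(4m)$ on $L \setminus V_i$. If $\max|\lambda_i|=1$, then $u=\sum \lambda_if_i$ has $\|u\|_L \le 5/4$ and $\|u\|_K \ge 3/4$, so $\|u\|_K>e^{-1}\|u\|_L$. This gives $c_{K,L}(1) \ge m$ for all $m$, a contradiction.
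\end{proof}

\subsection{Stein algebras}

The following properties are classical.

\begin{lemma}\label{steinlemma}
If $S$ is a reduced Stein space of pure dimension $n\ge 1$, then $\sO(S)$ satisfies the $n$-dimensional maximum principle and has growth $O(t^n)$.
\end{lemma}
\begin{proof}
Every irreducible component of the set $Z$ in Definition \ref{maxdef} has positive dimension, so is non-compact. If the maximum of $|g|$ on $Z \cap K$ is attained at an interior point of $K$, then $g$ is constant on a component through that point, and this component meets $\pd K$.

Each $x \in S$ has a relatively compact neighbourhood $V$ with a finite branched covering $F \co V \to \Delta^n$ of the unit polydisc, of degree $k$ say, such that $F^{-1}(0)=\{x\}$. Let $H_s\subset \sO(S)$ consist of the functions whose germ at $x$ lies in $(F_1, \ldots, F_n)^s$. Since $\sO_{S,x}$ is a finite $\sO_{\Cx^n,0}$-module, $H_s$ has codimension $O(s^n)$.

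For $f \in H_s$, the $i$th elementary symmetric function $\sigma_i$ of the values of $f$ on the fibres of $F$ is holomorphic on $\Delta^n$, is bounded by $2^k\|f\|_V^i$, and vanishes to order at least $is$ at $0$. The Schwarz lemma gives $|\sigma_i| \le 2^k(2^{-s}\|f\|_V)^i$ on $\frac12\Delta^n$. On $F^{-1}(\frac12\Delta^n)$, we thus have
\[
 |f| \le 2\max_i|\sigma_i\circ F|^{1/i} \le 2^{k+1-s}\|f\|_V.
\]
It remains to cover a given compact set by finitely many such neighbourhoods, and to intersect the corresponding subspaces.
\end{proof}

\section{Nuclear algebras without analytic structure}

\subsection{Towers of square roots}

\begin{definition}\label{towerdef}
Take a dense sequence $(a_j)_{j \ge 1}$ of distinct points of $\Cx$, and non-zero polynomials $q_j$ with $q_j(0)=0$. The associated \emph{tower} is
\[
 T=\{(z,w_1,w_2,\ldots) ~:~ w_j^2=q_j(z)^2(z-a_j) \text{ for all } j\},
\]
with the product topology. Let $T_s \subset \Cx^{1+s}$ be the curve given by the first $s$ equations, and $\pr_s \co T \to T_s$ the projection. For a finite set $J$ of positive integers, write $w_J=\prod_{j \in J}w_j$.
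\end{definition}

The map $z \co T \to \Cx$ is proper and surjective, so $T$ is locally compact and $\sigma$-compact. There is a single point over $0$. Every point of $T$ is joined to it by a lift of a straight segment, because $z-a_j$ has a continuous square root along any segment. In particular, $T$ is path-connected.

The functions $w_J$ with $J \subset \{1, \ldots,s\}$ form a basis for $z_*\sO_{T_s}$ over $\sO_{\Cx}$. Since $T_s \to \Cx$ is also unramified away from a finite set, $T_s$ is a reduced Stein curve. The compact group $G_s=\prod_{j>s}\{\pm1\}$ acts on $T$ by changing the signs of the $w_j$, and $\pr_s$ is a proper surjection whose fibres are the orbits. It is therefore an open map.

By a \emph{polynomial} on $T\times \Cx^{n-1}$, we mean a polynomial in finitely many of the coordinates. We write $z_1=z$, and $z_2, \ldots,z_n$ for the coordinates on $\Cx^{n-1}$.

\begin{lemma}\label{towerlemma}
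The closure $A(T,n)$ of the polynomials in $C(T \times \Cx^{n-1})$ is a uniform Fr\'echet algebra with spectrum $T \times \Cx^{n-1}$, and satisfies the $n$-dimensional maximum principle. It is not a Stein algebra, and for $n=1$ its spectrum contains no analytic disc.
\end{lemma}
\begin{proof}
A continuous character is determined by its values on the coordinates, and these satisfy the equations of $T$. This identifies the spectrum, together with its topology.

By Lemma \ref{closurelemma}, it suffices to check \eqref{maxeqn} for polynomials, and these are pulled back along the projection $\pi$ to $T_s \times \Cx^{n-1}$ for some $s$. Since $\pi$ is open, we have $\pd(\pi K) \subset \pi(\pd K)$, so we may apply Lemma \ref{steinlemma} to $\pi K$.

The fibres of $(z_1, \ldots,z_n)$ are compact, and are infinite when $z_1$ lies outside a countable set. This is impossible on a Stein space.

Finally, let $\varphi$ be an analytic disc in $T$. If $z \circ \varphi$ is constant, then each $w_j \circ \varphi$ takes at most two values, so $\varphi$ is constant. Otherwise, density gives a point at which $z\circ \varphi$ has non-zero derivative and takes some value $a_j$. Then $(w_j \circ \varphi)^2$ has a zero of odd order, which is impossible.
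\end{proof}

We will give $q_j$ zeros of order $m_j$, for positive integers $m_j$ tending to infinity. Write
\[
 m_J=\sum_{j \in J}m_j, \qquad \nu(t)=\#\{j : m_j \le t\},
\]
so that at most $2^{\nu(t)}$ sets $J$ have $m_J \le t$. Given any positive function $\omega$ with $\omega(t) \to \infty$, there is a strictly increasing sequence $(m_j)$ with
\begin{equation}\label{sparseeqn}
 2^{\nu(t^2)} \le \omega(t) \quad\text{for all large } t.
\end{equation}
Indeed, it suffices to ensure that $\omega(t) \ge 2^j$ whenever $t \ge \sqrt{m_j}$.

\subsection{Algebras linearly isomorphic to spaces of entire functions}

\begin{proposition}\label{kotheprop}
Assume that $\sum_j 2^{-m_j}<\infty$ and $|a_j| \le 2^{m_j}$, and take $q_j=z^{m_j}$. For $k \in \N^n$ and $J$ finite, set $\alpha(k,J)=|k|+m_J$. Then $(c_{k,J}) \mapsto \sum c_{k,J}z^kw_J$ is an isomorphism of Fr\'echet spaces from
\[
 \Lambda=\Big\{(c_{k,J}) ~:~ \sum|c_{k,J}|R^{\alpha(k,J)}<\infty \text{ for all } R>0\Big\}
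\]
to $A(T,n)$, where $z^k=z_1^{k_1}\cdots z_n^{k_n}$. Moreover, $A(T,n)$ has growth $O(t^n2^{\nu(t)})$.
\end{proposition}
\begin{proof}
Write $\|\cdot\|_R$ for the supremum over the compact set $\{\max_i|z_i| \le R\}$. Every polynomial is a finite sum $f=\sum_J h_Jw_J$, with $h_J=\sum_k c_{k,J}z^k$.

For $R \ge 2$, we have $R+|a_j| \le R^{2m_j}$, so $\|w_j\|_R \le R^{2m_j}$ and
\begin{equation}\label{uppereqn}
 \|f\|_R \le \sum |c_{k,J}|R^{2\alpha(k,J)}.
\end{equation}

For the reverse estimate, take $R \ge 4$. Averaging $f$ over $G_0$ against the character of $w_J$ shows that $\|h_Jw_J\|_{2R} \le \|f\|_{2R}$. By Chebyshev's theorem, a monic real polynomial of degree $l$ has modulus at least $(R/4)^l$ somewhere on any closed interval of length $R$. There is thus $r \in [R,2R]$ with $\prod_{j \in J}\big|r-|a_j|\big| \ge 1$, and then $|w_J| \ge r^{m_J}$ wherever $|z_1|=r$. Cauchy's inequality for $h_J$ on the torus of radius $r$ now gives
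\begin{equation}\label{lowereqn}
 |c_{k,J}|R^{\alpha(k,J)} \le |c_{k,J}|r^{\alpha(k,J)}\le \|f\|_{2R}.
\end{equation}
The sum $\sigma=\sum_{k,J} 2^{-\alpha(k,J)}=2^n\prod_j(1+2^{-m_j})$ is finite, so \eqref{lowereqn} implies that
\[
 \sum|c_{k,J}|(R/2)^{\alpha(k,J)} \le \sigma\|f\|_{2R}.
\]
The two systems of norms are therefore equivalent on polynomials, and completing gives the isomorphism.

For $t \ge 1$, the subspace on which $c_{k,J}=0$ whenever $\alpha(k,J) \le t$ has codimension at most $(t+1)^n2^{\nu(t)}$. For $f$ in this subspace and $R'=2e\sigma R^2$, the inequalities \eqref{uppereqn} and \eqref{lowereqn} give
\[
 \|f\|_R \le \|f\|_{2R'}\sum_{\alpha(k,J)>t}(2e\sigma)^{-\alpha(k,J)} \le e^{-t}\|f\|_{2R'}. \qedhere
\]
\end{proof}

\begin{theorem}\label{isothm}
Take $n \ge 1$. There is a uniform Fr\'echet algebra $A$ with connected, locally compact spectrum which satisfies the $n$-dimensional maximum principle but is not Stein, and whose spectrum contains no analytic disc when $n=1$. It can be chosen to have either of the following properties, and to be nuclear:
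\begin{enumerate}
\item for a given integer $d>n$, the Fr\'echet space $A$ is isomorphic to $\sO(\Cx^d)$;
\item for a given positive function $\omega$ tending to infinity, $A$ has growth $O(t^n\omega(t))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Whenever $m_j \to \infty$, we can choose a dense sequence of distinct points with $|a_j| \le 2^{m_j}$. By Lemma \ref{towerlemma} and Proposition \ref{kotheprop}, it only remains to choose the $m_j$.

For (1), let $(m_j)$ list each of $1,2,4,8,\ldots$ exactly $d-n$ times. Binary expansion then identifies the finite sets $J$ with the elements $l \in \N^{d-n}$, in such a way that $m_J=|l|$. Thus $\alpha$ becomes the total degree on $\N^d$, and $\Lambda$ is the space of Taylor coefficients of entire functions on $\Cx^d$.

For (2), we may assume that $\omega(t) \le t$, and we choose $(m_j)$ as in \eqref{sparseeqn}. Nuclearity follows from Remarks \ref{growthrmks}.
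\end{proof}

\subsection{A Wermer set satisfying Montel's theorem}

The algebras above owe their nuclearity to the zeros of the $q_j$ at the origin. By placing zeros on a dense set, we can make nuclearity a local property.

\begin{definition}
Let $\Omega$ be an open subset of a tower or of a closed subset of $\Cx^2$. Say that a function on $\Omega$ is \emph{locally approximable} if each point has a neighbourhood on which it is a uniform limit of polynomials. Write $\sP(\Omega)$ for the closure of the locally approximable functions in the Fr\'echet algebra $C(\Omega)$.
\end{definition}

\begin{proposition}\label{localprop}
Let $(m_j)$ be strictly increasing and satisfy \eqref{sparseeqn}, let $(b_i)_{i \ge 1}$ be a dense sequence in $\Cx$ with $b_1=0$, and take
\[
 q_j(z)=\eps_j\prod_{i \le j}(z-b_i)^{m_j}
\]
for arbitrary constants $\eps_j>0$. Then $\sP(\Omega)$ has growth $O(t\omega(t))$ for every open subset $\Omega\subset T$.
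\end{proposition}
\begin{proof}
By Remarks \ref{growthrmks}, we may work in the space of locally approximable functions. It suffices to find, for each $x \in \Omega$, compact neighbourhoods $K \subset L\subset \Omega$ of $x$ with $c_{K,L}(t)=O(t\omega(t))$.

The preimages of open subsets of the curves $T_s$ form a base for the topology of $T$. We can thus find $s$, an open disc $D\subset \Cx$ and an open subset $V \subset T_s$ mapping properly to $D$, such that $\tilde V=\pr_s^{-1}V$ contains $x$ and has compact closure $L \subset \Omega$. Increasing $s$ and replacing $V$ with its preimage, we may assume that $b_i \in D$ for some $i \le s$. Let $\beta$ be a conformal map from $D$ onto the unit disc with $\beta(b_i)=0$, regarded as a function on $V$ and on $\tilde V$. Choose $\theta$ with $|\beta(x)|<\theta<1$, and set $K=\{y \in \tilde V : |\beta(y)| \le \theta\}$.

Now take a locally approximable function $f$ on $\Omega$. For $r \ge s$, let $f^{(r)}$ be the average of $f|_{\tilde V}$ over $G_r$; these averages converge to $f$ uniformly on $K$. We can cover $L$ by finitely many basic open sets on which $f$ is a uniform limit of polynomials. For large $r$ these sets are all $G_r$-invariant, and the $G_r$-average of a polynomial is a polynomial on $T_r$. Since uniform limits of holomorphic functions on a reduced complex space are holomorphic, $f^{(r)}$ is then a holomorphic function on $\pr_r\tilde V$. Thus
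\[
 f^{(r)}=\sum_{J \subset \{s+1, \ldots,r\}}h_Jw_J, \qquad h_J \in \sO(V).
\]
Here $h_Jw_J$ is the average of $f$ over $G_s$ against the character of $w_J$. It follows that $h_J$ is independent of $r$ and linear in $f$, and that $|h_Jw_J| \le \|f\|_L$.

Given a positive integer $N$, let $H$ be the space of those $f$ for which $h_J \in \beta^N\sO(V)$ whenever $m_J \le N$. Since $\sO(V)$ is a direct summand of a free $\sO(D)$-module of rank $2^s$, the codimension of $H$ is at most $2^sN2^{\nu(N)}$. For $f \in H$ and every $J$, we have
\[
 (h_Jw_J)^2=h_J^2\prod_{j \in J}q_j^2(z-a_j) \in \beta^{2\max(N,m_J)}\sO(V),
\]
because $q_j$ is divisible by $(z-b_i)^{m_j}$ for $j>s$. Divide by this power of $\beta$, apply the maximum principle on $\{|\beta| \le \rho\}\subset V$, and let $\rho \to 1$. This gives $\|h_Jw_J\|_K \le \theta^{\max(N,m_J)}\|f\|_L$, so
\[
 \|f\|_K \le \|f\|_L\sum_J\theta^{(N+m_J)/2} \le \theta^{N/2}\|f\|_L\prod_j(1+\theta^{m_j/2}).
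\]
The product converges. For a suitable constant $C$ and all $t\ge 1$, taking $N=\lceil Ct\rceil$ therefore gives $\|f\|_K \le e^{-t}\|f\|_L$ on $H$. For large $t$ we have $N \le t^2$, and the result follows from \eqref{sparseeqn}.
\end{proof}

We now use the constants $\eps_j$ to map the tower into $\Cx^2$, following the method of \cite{wermer} and \cite{HST}.

\begin{theorem}\label{wermerthm}
For any positive function $\omega$ tending to infinity, there is a closed path-connected set $E \subset \Cx^2$, on which the first coordinate $z\co E \to \Cx$ is proper and surjective, such that:
\begin{enumerate}
\item each set $E_R=E \cap \{|z| \le R\}$ is polynomially convex;
\item $E$ contains no analytic disc;
\item for every open subset $\Omega \subset E$, the algebra $\sP(\Omega)$ is nuclear, of growth $O(t\omega(t))$.
\end{enumerate}
In particular, the closure of the polynomials in $C(E)$ is a nuclear uniform Fr\'echet algebra on two generators, with spectrum $E$.
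\end{theorem}
\begin{proof}
We may assume that $\omega(t) \le t$. Take a tower as in Proposition \ref{localprop}, with $\eps_1=1$ and the other constants chosen inductively as follows.

Suppose that $\eps_1, \ldots,\eps_s$ are given. For non-empty $J\subset\{1, \ldots,s\}$, the product of $\sum_{j \in J}\pm w_j$ over all choices of signs is a polynomial in $z$. It is non-zero: otherwise one factor would vanish identically on a small disc, and continuation around a single point $a_j$ with $j \in J$ would give $w_j\equiv 0$. The $2^s$ sums $\pm w_1 \pm \cdots \pm w_s$ are thus distinct for all but finitely many $z$. Choose a circle $\gamma_s$ with centre $a_s$ and radius less than $1/s$, over which they stay at least some distance $\eta_s>0$ apart. Set
\[
 \tau_s=\min(\eta_s/3,s^{-2^s}), \qquad R_s=s+|a_s|,
\]
and choose $\eps_{s+1}$ so small that $|w_{s+1}| \le 2^{-s-1}\min_{r \le s}\tau_r$ for $|z| \le \max_{r \le s}R_r$.

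With these choices,
\begin{equation}\label{taileqn}
 \sum_{j>s}|w_j| \le \tau_s \quad \text{for } |z| \le R_s.
\end{equation}
Hence $\Phi=(z,\sum_jw_j)$ is a proper continuous map $T \to \Cx^2$, and we let $E$ be its image. This is closed and path-connected, and is proper and surjective over $\Cx$. Write $E(z) \subset \Cx$ for its fibre over $z$.

For (1), consider the polynomials $P_s(z,w)=\prod(w\pm w_1\pm \cdots \pm w_s)$, the product being over all choices of signs, and take $s \ge R$. At a point of $E_R$, one factor has modulus at most $\tau_s$, and all factors are bounded by a constant $C_R\ge 1$. Thus $|P_s|^{2^{-s}} \le C_R/s$ on $E_R$. At a point $(z,w) \notin E$ with $|z| \le R$, every factor has modulus at least $\dist(w,E(z))-\tau_s$. For large $s$ we therefore have $|P_s(z,w)|>\|P_s\|_{E_R}$. Points with $|z|>R$ are separated from $E_R$ by $z$.

For (2), observe first that $E(z)$ has area zero, being covered by $2^s$ discs of radius $\tau_s$ for all large $s$. The coordinate $z$ is thus non-constant on any analytic disc in $E$, so part of such a disc is the graph of a continuous function $\psi$ on an open subset of $\Cx$. This subset contains some circle $\gamma_s$. By \eqref{taileqn}, at each point of $\gamma_s$ the value of $\psi$ lies within $\eta_s/3$ of exactly one of the sums $\pm w_1 \pm \cdots \pm w_s$. This determines a continuous section of $T_s$ over $\gamma_s$, and in particular a continuous nowhere vanishing square root of $q_s^2(z-a_s)$ on $\gamma_s$. But that function has odd winding number, a contradiction.

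For (3), the map $\Phi^{-1}\Omega \to \Omega$ is proper and surjective, so pullback embeds $\sP(\Omega)$ as a topological vector subspace of $\sP(\Phi^{-1}\Omega)$. We may then apply Proposition \ref{localprop} and Remarks \ref{growthrmks}. The final statement follows from (1) and (3).
\end{proof}

\begin{remark}
By (3), every locally bounded sequence in $\sP(\Omega)$ has a locally uniformly convergent subsequence. There is also a consequence for Banach algebras. By (1) and Lemma \ref{towerlemma}, $E_1$ is the polynomial hull of $E \cap \{|z|=1\}$. By (3) and the Arzel\`a--Ascoli theorem, the polynomials bounded by $1$ on $E_1$ are equicontinuous at each point of the connected set $E \cap \{|z|<1\}$. This relatively open subset of the hull thus lies in a single Gleason part, and the norm topology on it agrees with the Euclidean topology, although it contains no analytic disc.
\end{remark}

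\section{Analytic structure from minimal growth}

In \S\S \ref{propersn} and \ref{fibresn}, we fix $n \ge 1$ and a uniform Fr\'echet algebra $A$ with locally compact spectrum $X$, such that
\begin{equation}\label{mineqn}
 \text{each compact } K \subset X \text{ lies in a compact } L \subset X \text{ with } \liminf_{t \to \infty} t^{-n}c_{K,L}(t)<\infty.
\end{equation}
By monotonicity, $c_{K,L}(t)$ is then finite for all $t$.

We use two inequalities for polynomials $P$ of degree at most $D$ on $\Cx^m$. Let $Q$ be a closed polydisc and $B \subset Q$ a compact subset. If $B$ is not pluripolar, then the Bernstein--Walsh--Siciak inequality \cite[Chapter 5]{klimek} gives a constant $\gamma>1$, independent of $P$ and $D$, with
\begin{equation}\label{BWeqn}
 \|P\|_Q \le \gamma^D\|P\|_B.
\end{equation}
If $B$ has positive Lebesgue measure, then by the Brudnyi--Ganzburg inequality \cite{BG} we may take $\gamma=8m\,\vol(Q)/\vol(B)$.

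\subsection{Proper maps to $\Cx^n$}\label{propersn}

The principle behind the next lemma, that sets carrying few holomorphic functions are pluripolar, appears in terms of entropy in \cite{eroshkin}.

\begin{lemma}\label{polarlemma}
If $m>n$, $f \in A^m$ and $K\subset X$ is compact, then $f(K)$ is pluripolar in $\Cx^m$.
\end{lemma}
\begin{proof}
Choose $L$ and $C>0$ with $c_{K,L}(t) \le Ct^n$ for arbitrarily large $t$, and a polydisc $Q \supset f(L)$. For such $t$, set $D=\lceil (m!\,Ct^n)^{1/m}\rceil$. The polynomials of degree at most $D$ form a space of dimension greater than $Ct^n$, so one of them is non-zero and satisfies
\[
 \|P\|_{f(K)}=\|P(f)\|_K \le e^{-t}\|P(f)\|_L \le e^{-t}\|P\|_Q.
\]
If $f(K)$ were not pluripolar, then \eqref{BWeqn} would give $t \le D\log\gamma=O(t^{n/m})$, which fails for large $t$.
\end{proof}

\begin{lemma}\label{properlemma}
For each $x \in X$, there are a compact $A$-convex neighbourhood $K$ of $x$ and $F \in A^n$ with $F(x)=0$ and $0 \notin F(\pd K)$.
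\end{lemma}
\begin{proof}
Start with the hull $K$ of any compact neighbourhood of $x$. Since $A$ separates points and $\pd K$ is compact, for some $m \ge n$ there is $f \in A^m$ with $f(x)=0$ and $0 \notin f(\pd K)$. We show that if $m>n$, then we can reduce $m$ by shrinking $K$.

By Lemma \ref{polarlemma} and Josefson's theorem (see \cite{klimek}), there is a plurisubharmonic function $u \not\equiv -\infty$ on $\Cx^m$ with $u=-\infty$ on $f(K)$. After a linear change of coordinates, $u$ is not identically $-\infty$ on the last axis. The compact set $\Pi=\{\zeta \in \Cx : (0,\ldots,0,\zeta) \in f(K)\}$ is then polar, so has length zero. We may thus choose $\eps$ with $0<\eps<\dist(0,f(\pd K))$ such that the circle $|\zeta|=\eps$ misses $\Pi$.

The set $K'=K \cap \{|f_m| \le \eps\}$ is a compact $A$-convex neighbourhood of $x$, and
\[
 \pd K' \subset \big(\pd K \cap \{|f_m| \le \eps\}\big) \cup \big(K \cap \{|f_m|=\eps\}\big).
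\]
By our choice of $\eps$, the functions $f_1, \ldots,f_{m-1}$ have no common zero on either piece.
\end{proof}

\subsection{Finiteness of fibres}\label{fibresn}

The following is where the exact order of growth matters. A family of fibres with $M$ points contributes a fixed multiple of $Mt^n$ to the growth, however close together the points may be.

\begin{lemma}\label{fibrelemma}
If $F \in A^n$ and $K\subset X$ is compact, then $K \cap F^{-1}(z)$ is finite for almost all $z \in \Cx^n$.
\end{lemma}
\begin{proof}
Choose $L$ and $C$ with $c_{K,L}(t) \le Ct^n$ for arbitrarily large $t$, and a polydisc $Q \supset F(L)$. By Lemma \ref{seplemma}, there is a sequence $h_1,h_2,\ldots$ in $A$ separating the points of $K$.

Given $M \ge 2$, a finite tuple $h$ in $A$ and $\eta>0$, let $B_M(h,\eta)$ be the set of those $z$ for which $K \cap F^{-1}(z)$ contains $M$ points whose images under $h$ are pairwise at least $\eta$ apart. This is a compact subset of $Q$. Write $B_M(h)=\bigcup_{\eta>0}B_M(h,\eta)$. The set of points with infinite fibres is the Borel set $\bigcap_M\bigcup_kB_M(h_1, \ldots,h_k)$. Suppose that it has measure $\mu>0$, and set $\gamma=16n\,\vol(Q)/\mu$.

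Fix $M$, and choose $k$ such that $B_M(h_1, \ldots,h_k)$ has measure greater than $3\mu/4$. For $\lambda \in \Cx$, put $g_\lambda=\sum_{i=1}^k\lambda^ih_i$. Each point of $B_M(h_1, \ldots,h_k)$ lies in $B_M(g_\lambda)$ for all but at most $kM^2$ values of $\lambda$. Averaging over $\lambda=1, \ldots,4kM^2$ gives a single function $g \in A$ for which $B_M(g)$ has measure greater than $9\mu/16$. For some $\eta>0$, the set $B=B_M(g,\eta)$ then has measure at least $\mu/2$.

Now consider the functions
\[
 u=\sum_{i=0}^{M-1}P_i(F)g^i,
\]
where the $P_i$ are polynomials of degree at most $D$ on $\Cx^n$. Over each $z \in B$, we can recover the numbers $P_i(z)$ from the values of $u$ at $M$ points of $K$, by inverting a Vandermonde matrix whose nodes are bounded by $\|g\|_K$ and are at least $\eta$ apart. Together with \eqref{BWeqn}, this gives positive constants $b_1,b_2$, independent of $D$ and of the $P_i$, such that
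\[
 \|u\|_L \le b_1\max_i\|P_i\|_Q \le b_1\gamma^D\max_i\|P_i\|_B \le b_1b_2\gamma^D\|u\|_K.
\]
In particular, $\|u\|_K>0$ unless all the $P_i$ vanish, so these functions form a space of dimension $M\binom{D+n}{n} \ge MD^n/n!$.

Take $D=\lfloor t/(2\log\gamma)\rfloor$. For large $t$ we have $b_1b_2\gamma^D<e^t$, so no non-zero function $u$ in this space has $\|u\|_K \le e^{-t}\|u\|_L$. Hence $MD^n/n! \le c_{K,L}(t)$. Letting $t \to \infty$ through values with $c_{K,L}(t) \le Ct^n$, we deduce that
\[
 M \le n!\,C(2\log\gamma)^n.
\]
The right-hand side does not depend on $M$, which was arbitrary, so we have a contradiction.
\end{proof}

\subsection{The characterisation of Stein algebras}

We need the theorem of Basener \cite[Theorem 2]{basener} and Sibony \cite{sibony} in the following form. The hypothesis on $\Gamma$ says that it contains the Shilov boundary of order $n-1$.

\begin{theorem*}[Basener, Sibony]
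Let $B$ be a uniform Banach algebra with spectrum $K$. Let $\Gamma\subset K$ be a closed set with $\|g\|_Z=\|g\|_{Z \cap \Gamma}$ whenever $g \in B$ and $Z$ is the common zero set of $n-1$ elements of $B$. Take $F \in B^n$ and a component $W$ of $\Cx^n \setminus F(\Gamma)$ which meets $F(K)$, and assume that the fibres of $F$ are finite over a subset of $W$ of positive measure.

Then $F\co F^{-1}W \to W$ is an analytic cover. Explicitly, its fibres are finite, and there are $k \ge 1$ and a nowhere dense analytic subset $\Sigma\subset W$ such that $F^{-1}(W \setminus \Sigma)$ is dense in $F^{-1}W$ and is a $k$-sheeted covering space of $W \setminus \Sigma$, on which the elements of $B$ are holomorphic.
\end{theorem*}

\begin{theorem}\label{charthm}
Let $A$ be a uniform Fr\'echet algebra with locally compact spectrum $X$, and take $n \ge 1$. The following are equivalent:
\begin{enumerate}
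\item $X$ has the structure of a reduced Stein space of pure dimension $n$, with $A=\sO(X)$;
\item $A$ satisfies the $n$-dimensional maximum principle and has growth $O(t^n)$;
\item $A$ satisfies the $n$-dimensional maximum principle and condition \eqref{mineqn}.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{steinlemma} shows that (1) implies (2). Every continuous seminorm is bounded by a multiple of some $\|\cdot\|_L$, and such multiples only shift $t$ by a constant, so (2) implies (3). We now assume (3).

Let $\sO_X$ be the sheaf of continuous functions on $X$ which are locally of the form $h(f_1, \ldots,f_m)$, with $f_i \in A$ and $h$ holomorphic on an open subset of $\Cx^m$. We first show that $(X,\sO_X)$ is a reduced complex space of pure dimension $n$.

Given $x \in X$, take $K$ and $F$ as in Lemma \ref{properlemma}, and let $W$ be the component of $\Cx^n \setminus F(\pd K)$ containing $0$. Then $U=K \cap F^{-1}W$ is an open neighbourhood of $x$ in $X$, and $F\co U \to W$ is proper. By Lemmas \ref{closurelemma} and \ref{fibrelemma}, the theorem of Basener and Sibony applies to $A_K$ with $\Gamma=\pd K$. Thus $F\co U \to W$ is an analytic cover, with $k$ sheets away from $\Sigma$.

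Let $\sC_U$ be the sheaf of continuous functions on $U$, and let $\sA \subset F_*\sC_U$ be the $\sO_W$-submodule generated by $A$. This is a sheaf of algebras, and we claim that it is coherent. Choose $g \in A$ injective on some fibre over $W \setminus \Sigma$. If $y_1, \ldots,y_k$ denote the points of a fibre, then $\delta=\prod_{i<j}(g(y_i)-g(y_j))^2$ is a bounded holomorphic function on $W \setminus \Sigma$, not identically zero. For $f \in A$, Lagrange interpolation gives
\begin{equation}\label{lagrangeeqn}
 \delta(F)f=\sum_{i=0}^{k-1}c_i(F)g^i,
\end{equation}
where the $c_i$ are symmetric polynomials in the pairs $(f(y_j),g(y_j))$. By Riemann's extension theorem, $\delta$ and the $c_i$ extend holomorphically to $W$.

By linearity, every local section $f$ of $\sA$ satisfies an equation \eqref{lagrangeeqn} with holomorphic $c_i$. The section $f$ and the tuple $(c_i)$ determine each other over the complement of $\Sigma \cup \{\delta=0\}$, and hence everywhere, by density. Thus $\sA$ is isomorphic to a subsheaf of $\sO_W^k$ generated by global sections. Any sum of coherent subsheaves of a coherent analytic sheaf is coherent \cite[\S 5.6]{GR}, which proves the claim.

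Now let $Y \to W$ be the analytic spectrum of $\sA$. This is a complex space finite over $W$, with $\sA_z=\prod_{y \mapsto z}\sO_{Y,y}$. Locally over $W$, finitely many elements $f_1, \ldots,f_m \in A$ generate $\sA$, and they embed $Y$ in $W \times \Cx^m$. Evaluation defines a map $\iota\co U \to Y$ over $W$, given in these coordinates by $(F,f_1, \ldots,f_m)$. It is continuous and proper, and is injective because $A$ separates points. For $z \in W$, we have an inclusion
\[
 \prod_{y \mapsto z}\sO_{Y,y}=\sA_z \subset (F_*\sC_U)_z=\prod_{u \mapsto z}\sC_{U,u}.
\]
The idempotent corresponding to a point $y$ is non-zero, so equals $1$ at some $u$, and then $\iota(u)=y$. Thus $\iota$ is a homeomorphism, and each $\sO_{Y,\iota(u)}$ embeds in $\sC_{U,u}$, so $Y$ is reduced. Its dimension is purely $n$, since a dense open subset covers $W\setminus \Sigma$. The elements of $A$ are holomorphic on $Y$ and provide local embeddings, so $\sO_Y$ corresponds to $\sO_X|_U$, as required.

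The complex space $X$ is $\sigma$-compact, and $A \subset \sO(X)$ separates points and has compact hulls. Hence $X$ is Stein. Since $A$ is closed in $\sO(X)$, it remains to see that it is dense, for which we use the usual Oka--Weil argument. Take a compact $A$-convex set $K$ and a relatively compact open neighbourhood $\Omega$ of $K$. There is $f \in A^m$ with $\max_i|f_i|<1$ on $K$ and $\max_i|f_i|>1$ on $\pd\Omega$. By adding finitely many elements of $A$ of modulus less than $1$ on $\bar\Omega$, we can make $f$ injective on $\bar \Omega$ and a local embedding at each of its points. Then $f$ embeds $\{y \in \Omega : \max_i|f_i(y)|<1\}$ as a closed analytic subspace of the unit polydisc. By Cartan's Theorem B, any element of $\sO(X)$ is given there by $h(f)$ for a holomorphic function $h$ on the polydisc. The Taylor polynomials of $h$ give elements of $A$ converging to it uniformly on $K$.
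\end{proof}

\begin{corollary}\label{curvecor}
Let $A$ be a uniform Fr\'echet algebra whose spectrum is locally compact and has no isolated points. Then $A$ is a reduced Stein algebra of pure dimension $1$ if and only if it has growth $O(t)$. In particular, this holds whenever the Fr\'echet space $A$ is isomorphic to a subspace of $\sO(S)$ for an open Riemann surface $S$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{charthm} with Lemma \ref{maxlemma}. The final statement follows from Lemma \ref{steinlemma} and Remarks \ref{growthrmks}.
\end{proof}

\begin{remarks}
For connected, locally compact spectra, we now have a dichotomy. A uniform Fr\'echet algebra linearly isomorphic to $\sO(\Cx)$ is always Stein, by Corollary \ref{curvecor}. One linearly isomorphic to $\sO(\Cx^d)$ with $d \ge 2$ need have no analytic disc in its spectrum, by Theorem \ref{isothm}.

Theorem \ref{isothm} also shows that both conditions in Theorem \ref{charthm}(2) are needed as stated. For every $n$, the growth bound cannot be relaxed to $O(t^n\omega(t))$ for any $\omega$ tending to infinity. For $n \ge 2$, the $n$-dimensional maximum principle cannot be replaced by the $(n-1)$-dimensional one, even for algebras linearly isomorphic to $\sO(\Cx^n)$.
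\end{remarks}

\end{document}
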